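\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\Dscr}{\mathcal D}
\newcommand{\Lscr}{\mathcal L}
\newcommand{\Oscr}{\mathcal O}
\newcommand{\Tscr}{\mathcal T}
\newcommand{\Xscr}{\mathcal X}
\newcommand{\M}{\mathsf M}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{step}{Step}

\title[Toric NCCRs from a norm on the class group]{Non-commutative crepant resolutions for toric threefolds from a norm on the class group}
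\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toric varieties, tilting bundle, non-commutative resolution}
\subjclass[2020]{14M25, 14A22, 13C14}

\begin{document}

\begin{abstract}
By a theorem of Broomhead, a $3$-dimensional Gorenstein affine toric variety $\Spec R$ has a toric non-commutative crepant resolution. We give a short proof in which the resolution is written down directly: it is given by the divisor classes in a generic ball of diameter one, for an explicit norm on $\Cl(R)\otimes\RR$. The argument adapts the moving window of Borisov and Hua. It needs neither dimer models nor an induction over polygons.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We work over an algebraically closed field $k$ of characteristic zero. Let $R$ be a normal Gorenstein domain and $N\neq 0$ a finitely generated reflexive $R$-module. Following \cite{VdB}, one calls $\End_R(N)$ a \emph{non-commutative crepant resolution} (NCCR) of $R$ if it has finite global dimension and is a Cohen-Macaulay $R$-module. For a toric ring $R$ the NCCR is \emph{toric} if $N$ is a sum of modules of rank one, that is, a module of covariants. This note is about the following result.

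\begin{theorem}[{\cite[Theorem 8.6]{Bro}}]\label{thm:broomhead}
If $\Spec R$ is a Gorenstein affine toric variety of dimension $3$, then $R$ has a toric NCCR.
\end{theorem}

Such a ring is described by a lattice polygon $P$. Broomhead shows that a consistent dimer model gives a toric NCCR. That every polygon comes from a consistent dimer model is a separate theorem, proved in \cite{Gul}, \cite{IU1} and \cite{GK}. Ishii and Ueda \cite{IU1} obtain Theorem \ref{thm:broomhead} from moduli spaces attached to dimer models. \v Spenko and Van den Bergh gave a short construction of NCCRs which need not be toric \cite{SV1}, and then a proof of Theorem \ref{thm:broomhead} without dimers \cite{SV2}. The latter starts from a known NCCR for a rectangle or triangle containing $P$ and carries it through the cutting algorithm of \cite{Gul} or \cite{IU1}. The outcome is a split tilting bundle on a stacky resolution of $\Spec R$.

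We will see that one can instead write down an NCCR in terms of $P$ alone. Let $v_1,\dots,v_n$ be the corners of $P$ in cyclic order, with indices read modulo $n$. Put $e_i=v_i-v_{i-1}$ and let $|e_i|$ be its Euclidean length. For $b\in\RR^n$ define
\begin{equation}\label{eq:norm}
\|b\|=\min_{u\in\RR^2,\;t\in\RR}\ \max_i\ \bigl|\,b_i-b_{i-1}-\langle u,e_i\rangle-t|e_i|\,\bigr|.
\end{equation}
The class group $\Cl(R)$ is a quotient of $\ZZ^n$, and \eqref{eq:norm} descends to a norm on $\Cl(R)\otimes\RR$. Write $\M_b$ for the rank one reflexive module of class $b$, and for $\theta\in\RR^n$ put
\[
B_\theta=\{b\in\Cl(R)\mid \|b-\theta\|\le 1/2\}.
\]

\begin{theorem}\label{thm:main}
Assume that $\|b-\theta\|\neq 1/2$ for all $b\in\ZZ^n$. Then
\[
\Lambda=\End_R\Bigl(\bigoplus_{b\in B_\theta}\M_b\Bigr)
\]
is a toric NCCR of $R$. Moreover, for every triangulation $\Delta$ of $P$ with vertices $v_1,\dots,v_n$, the sum $\bigoplus_{b\in B_\theta}\Oscr(b)$ is a tilting bundle on the toric stack $\Xscr_\Delta$, with endomorphism ring $\Lambda$.
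\end{theorem}

The assumption holds for almost all $\theta$, so Theorem \ref{thm:broomhead} follows. The proof rests on two facts of plane geometry. A line meets a circle at most twice, and this gives the Cohen-Macaulay property. The edges of a triangulation do not cross, and this gives generation.

The closest earlier work is that of Borisov and Hua \cite[\S\S6,7]{BH}. For a polygon with the origin in its interior they construct a full strong exceptional collection on the associated toric del Pezzo stack. They take the line bundles in a generic translate of a zonotope, and prove fullness by moving the zonotope and applying Koszul complexes. Their convex geometry takes place in the real Picard group modulo the canonical class, which is $\Cl(R)\otimes\RR$. Our balls are zonotopes of the same kind. We claim no novelty for their shape, for the rescaling of the edge vectors behind it, or for the idea of moving them. What we add is that the method works directly on the threefold $\Xscr_\Delta$, for an arbitrary polygon, and that formula \eqref{eq:norm} reduces the convex geometry to an inspection of four signs.

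Zonotopal windows also appear in \cite{SV0,HS} for quasi-symmetric representations. When $\Cl(R)$ has rank one, which here means $n=4$, toric NCCRs are constructed in all dimensions in \cite{Tom} and, with the methods of \cite{BH}, in \cite{MS}. Formula \eqref{eq:norm} was suggested by Galashin's description of plabic graphs as sections of three-dimensional zonotopal tilings \cite{Gal}.

Appendix \ref{app} contains a side result which is not used for Theorems \ref{thm:broomhead} and \ref{thm:main}. There we allow triangulations with extra vertices, and show that every toric NCCR comes from a split tilting bundle on $\Xscr_\Delta$. For projective crepant resolutions this is due to Ishii and Ueda \cite{IU2}. The non-projective case was left open in \cite{SV2}.

\section{Preliminaries and notation}\label{sec:prel}

The material in this section is standard, and our reference for toric geometry is \cite{CLS}. A $3$-dimensional Gorenstein cone is, in suitable coordinates, the cone over $P\times\{1\}$ for a convex lattice polygon $P\subset\RR^2$. We only need to consider such cones. Indeed, a Gorenstein cone of smaller dimension is a face of one of them, so its ring is obtained by localization, and toric NCCRs localize.

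Let $M$ be the group of affine functions $\ZZ^2\to\ZZ$, embedded in $\ZZ^n$ by evaluation at the corners. Note that $(1,\dots,1)\in M$. Grade $S=k[x_1,\dots,x_n]$ by $\ZZ^n/M$, which amounts to an action of $G=\Hom(\ZZ^n/M,k^*)$. The component of degree $b$ is the module of covariants
\[
\M_b=\operatorname{span}_k\{x^c\mid c\in(b+M)\cap\NN^n\}.
\]
We have $R=\M_0$. The $\M_b$ are reflexive $R$-modules of rank one, $b\mapsto \M_b$ identifies $\ZZ^n/M$ with $\Cl(R)$, and $\Hom_R(\M_b,\M_{b'})=\M_{b'-b}$. We use the same letter for a vector and its class.

For a simplicial complex $K$ with vertex set $\{1,\dots,n\}$, let $U_K\subset\Spec S$ be the open set of points whose vanishing coordinates form a face of $K$. For $c\in\ZZ^n$ let $K_{c<0}$ be the full subcomplex on $\{i\mid c_i<0\}$. The \v Cech description of toric cohomology \cite[Theorem 9.1.3]{CLS} gives, in multidegree $c$,
\begin{equation}\label{eq:cech}
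H^p(U_K,\Oscr)_c=\tilde H^{p-1}(K_{c<0},k),
\end{equation}
where $\tilde H^{-1}(\emptyset,k)=k$.

Until the appendix we fix a triangulation $\Delta$ of $P$ with vertices $v_1,\dots,v_n$. The associated toric Deligne-Mumford stack \cite{BCS} is $\Xscr=\Xscr_\Delta=[U_\Delta/G]$. The graded module $S(b)$ defines a line bundle $\Oscr(b)$ on $\Xscr$, and
\begin{equation}\label{eq:stack}
H^p(\Xscr,\Oscr(b))=\bigoplus_{c\in b+M}H^p(U_\Delta,\Oscr)_c .
\end{equation}
In particular $H^0(\Xscr,\Oscr(b))=\M_b$.

\begin{definition}
An \emph{arc} is a set of cyclically consecutive indices in $\{1,\dots,n\}$, possibly empty or everything. We call $b\in\ZZ^n$ \emph{good} if $\{i\mid c_i<0\}$ is an arc for every $c\in b+M$.
\end{definition}

The first part of the next lemma is Bocklandt's criterion \cite[Lemma 4.5]{Boc}.

\begin{lemma}\label{lem:good}
The module $\M_b$ is Cohen-Macaulay if and only if $b$ is good. In that case $H^p(\Xscr,\Oscr(b))=0$ for $p>0$.
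\end{lemma}

\begin{proof}
Since $\M_b$ is graded, the Cohen-Macaulay property can be tested at the monomial maximal ideal $\mm\subset R$. The preimage of $\Spec R\setminus\{\mm\}$ in $\Spec S$ is $U_C$, where $C$ is the boundary cycle of $P$. So \eqref{eq:cech} gives $H^0_\mm(\M_b)=H^1_\mm(\M_b)=0$ and $H^2_\mm(\M_b)=\bigoplus_{c\in b+M}\tilde H^0(C_{c<0},k)$. The last group vanishes exactly when $b$ is good.

Now let $b$ be good, let $c\in b+M$, and assume that $K=\Delta_{c<0}$ is not empty. We must show that $K$ is acyclic. It is connected because its vertices form an arc, and $H_2(K)=0$ because it is planar. A simple closed edge path in $K$ bounds a disc made of triangles of $\Delta$. No vertex of $\Delta$ is interior to this disc, so these triangles have their vertices on the path and belong to $K$. Hence $H_1(K)=0$.
\end{proof}

\subsection{Tilting bundles and NCCRs}
A set of objects \emph{generates} $\Dscr=D^b(\coh\Xscr)$ if it lies in no proper thick subcategory. A vector bundle $\Tscr$ is \emph{tilting} if it generates $\Dscr$ and $\Ext^{>0}(\Tscr,\Tscr)=0$, and \emph{split} if it is a sum of line bundles. The $\Oscr(b)$, $b\in\ZZ^n$, generate $\Dscr$. This is because every coherent sheaf on $\Xscr$ comes from a finitely generated graded $S$-module, which has a finite graded projective resolution.

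\begin{proposition}\label{prop:criterion}
Let $B\subset\Cl(R)$ be a finite set such that
\begin{enumerate}
\item[(a)] $b-b'$ is good for all $b,b'\in B$;
\item[(b)] the $\Oscr(b)$, $b\in B$, generate $\Dscr$.
\end{enumerate}
Then $\Tscr=\bigoplus_{b\in B}\Oscr(b)$ is tilting, and $\Lambda=\End(\Tscr)=\End_R(\bigoplus_{b\in B}\M_b)$ is an NCCR of $R$.
\end{proposition}

\begin{proof}
Both endomorphism rings equal $\bigoplus_{b,b'\in B}\M_{b-b'}$. By Lemma \ref{lem:good}, $\Tscr$ is tilting and $\Lambda$ is Cohen-Macaulay.

We recall why the global dimension is finite (cf.\ \cite[Theorem 7.6]{HV}). The total degree in the $x_i$ is an $\NN$-grading on the noetherian ring $\Lambda$ with $\Lambda_0=k^B$, so it suffices to show that the module $\Lambda_0$ is perfect. Resolve it by finitely generated free modules $F_\bullet$ and put $E=F_\bullet\otimes_\Lambda\Tscr$. The functor $\Phi=\RHom(\Tscr,-)$ has finite cohomological dimension. Hence $\Phi(E)=\Lambda_0$, and for $r\gg0$ the first term of the triangle
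\[
\Phi(\tau_{<-r}E)\to\Lambda_0\to\Phi(\tau_{\ge -r}E)\to
\]
lives in negative degrees. The first map is therefore zero, and $\Lambda_0$ is a summand of the third term. That term is perfect, since $\tau_{\ge-r}E\in\Dscr$, $\Tscr$ generates $\Dscr$, and $\Phi(\Tscr)=\Lambda$.
\end{proof}

\section{Strategy}

We check the two conditions of Proposition \ref{prop:criterion} for $B=B_\theta$.
\begin{enumerate}
\item[(a)] Every class of norm less than $1$ is good (\S\ref{sec:norm}).
\item[(b)] As $\theta$ moves, the category generated by the line bundles in $B_\theta$ does not change. Since every class lies in some ball, this category is $\Dscr$ (\S\ref{sec:gen}).
\end{enumerate}

\section{The norm}\label{sec:norm}

Define $\partial:\RR^n\to\RR^n$ by $(\partial b)_i=b_i-b_{i-1}$, and put
\[
L=\{(\langle u,e_i\rangle+t|e_i|)_i\mid u\in\RR^2,\ t\in\RR\}\subset\RR^n .
\]
Then $\|b\|$ is the least value of the maximum norm $|\cdot|_\infty$ on $\partial b+L$. The image of $\partial$ is the hyperplane of vectors with coordinate sum zero, and a vector of $L$ has coordinate sum $t\sum_i|e_i|$. It follows that $\partial$ induces an isomorphism
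\begin{equation}\label{eq:iso}
\Cl(R)\otimes\RR=\RR^n/M_\RR\xrightarrow{\ \sim\ }\RR^n/L .
\end{equation}
So $\|\cdot\|$ is a norm on $\Cl(R)\otimes\RR$, and every ball contains only finitely many classes.

For $I\subset\{1,\dots,n\}$ we write $y_I$ and $L_I$ for the projections of $y\in\RR^n$ and $L$ to $\RR^I$. We say that a choice of signs on $I$ \emph{alternates} if some four elements of $I$, taken in cyclic order, have signs $+,-,+,-$.

\begin{lemma}\label{lem:circle}
\leavevmode
\begin{enumerate}
\item If $|I|\ge3$, then $L\to L_I$ is an isomorphism of $3$-dimensional spaces.
\item A choice of signs on $I$ is realized by some $z\in L$, with $z_i\neq0$ for $i\in I$, if and only if it does not alternate.
\end{enumerate}
\end{lemma}

\begin{proof}
As $P$ is convex, the points $w_i=e_i/|e_i|$ are distinct and lie on the unit circle in cyclic order. The elements of $L$ are the vectors $(|e_i|f(w_i))_i$ with $f$ an affine function on $\RR^2$. No three points of a circle are collinear, which gives (1). If the signs alternate, then a chord between two positive points crosses a chord between two negative points, and no $f$ has these signs. Otherwise the positive and the negative points lie on disjoint arcs of the circle, and a line separates them.
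\end{proof}

\begin{lemma}\label{lem:small}
If $b\in\ZZ^n$ and $\|b\|<1$, then $b$ is good.
\end{lemma}

\begin{proof}
Let $c\in b+M$ and choose $z\in L$ with $|\partial c-z|_\infty<1$. Whenever the integer $(\partial c)_i$ is nonzero, $z_i$ is nonzero of the same sign. Suppose that $\{i\mid c_i<0\}$ is not an arc. Going around $P$ we then enter and leave this set at least twice, and $\partial c$ is negative at each entry and positive at each exit. So the signs of $z$ alternate, contradicting Lemma \ref{lem:circle}(2).
\end{proof}

\section{A tilting bundle on a stacky resolution using a moving ball}\label{sec:gen}

\begin{lemma}\label{lem:koszul}
Divide $\{1,\dots,n\}$ into four consecutive non-empty arcs $A_1,\dots,A_4$, with indicator vectors $a_1,\dots,a_4\in\ZZ^n$. Let $b\in\ZZ^n$ and $b^*=b-a_1-a_3$. If a thick subcategory of $\Dscr$ contains
\[
\Oscr(b-a_1),\quad \Oscr(b-a_3),\quad \Oscr(b+a_2),\quad \Oscr(b+a_4)
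\]
and one of $\Oscr(b)$, $\Oscr(b^*)$, then it also contains the other.
\end{lemma}

\begin{proof}
A diagonal of $P$ from $A_1$ to $A_3$ crosses every diagonal from $A_2$ to $A_4$, so $\Delta$ cannot have edges of both kinds. If it has none of the first kind, then the monomials $x^{a_1},x^{a_3}$ have no common zero on $U_\Delta$, and their Koszul complex
\[
0\to\Oscr(b^*)\to\Oscr(b-a_1)\oplus\Oscr(b-a_3)\to\Oscr(b)\to0
\]
is exact. If it has none of the second kind, then $x^{a_2},x^{a_4}$ give the exact sequence
\[
0\to\Oscr(b)\to\Oscr(b+a_2)\oplus\Oscr(b+a_4)\to\Oscr(b+a_2+a_4)\to0 .
\]
Its last term is $\Oscr(b^*)$, because $a_1+a_2+a_3+a_4=(1,\dots,1)\in M$.
\end{proof}

\begin{proposition}\label{prop:gen}
For every $\theta\in\RR^n$ the $\Oscr(b)$, $b\in B_\theta$, generate $\Dscr$.
\end{proposition}

\begin{proof}
Let $\Dscr_\theta$ be the thick subcategory which they generate. Since balls contain finitely many classes, for all $\theta'$ sufficiently close to $\theta$ we have
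\begin{equation}\label{eq:near}
\{b\in\Cl(R)\mid\|b-\theta\|<1/2\}\subset B_{\theta'}\subset B_\theta .
\end{equation}
Let $\Omega$ be the set of $\theta\in\RR^n$ such that no vector in $\partial\theta+L$ has five coordinates in $\frac12+\ZZ$.

\begin{step}\label{step:omega}
\emph{The set $\Omega$ is dense and connected.}
For $|I|=5$ the linear map $\RR^n\to\RR^I/L_I\cong\RR^2$, $\theta\mapsto(\partial\theta)_I$, is onto by \eqref{eq:iso}. The complement of $\Omega$ is a countable union of fibres of these maps. Removing countably many affine subspaces of codimension two from $\RR^n$ leaves a dense, path connected set.
\end{step}

\begin{step}\label{step:local}
\emph{If $\theta\in\Omega$, then $\Dscr_{\theta'}=\Dscr_\theta$ for all $\theta'$ close to $\theta$.}
By \eqref{eq:near} it suffices to take one of the finitely many classes $b$ with $\|b-\theta\|=1/2$, and to show that $\Oscr(b)\in\Dscr_{\theta'}$ for $\theta'$ close to $\theta$. Choose $y\in\partial(b-\theta)+L$ with $|y|_\infty=1/2$, and put $I=\{i\mid y_i=\pm1/2\}$. As $\partial b-y\in\partial\theta+L$, we have $|I|\le4$.

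If the signs of $y_I$ did not alternate, then Lemma \ref{lem:circle}(2) would give $z\in L$ with the same signs on $I$. We would get $|y-\epsilon z|_\infty<1/2$ for small $\epsilon>0$, and so $\|b-\theta\|<1/2$. Hence $I$ consists of four indices $i_1,i_2,i_3,i_4$ in cyclic order, with $y_I=\frac12(1,-1,1,-1)$.

Use the notation of Lemma \ref{lem:koszul} for the arcs $A_s=\{i_s,\dots,i_{s+1}-1\}$, where $i_5=i_1$. The vector $\partial a_s$ has entry $1$ at $i_s$, entry $-1$ at $i_{s+1}$, and is zero elsewhere. So for each $b'$ in the table below, the vector $y'=y+\partial(b'-b)\in\partial(b'-\theta)+L$ agrees with $y$ outside $I$, and on $I$ it has entries $\pm1/2$ with the following signs.
\[
\begin{array}{c|ccccc}
b'&b-a_1&b-a_3&b+a_2&b+a_4&b^*\\ \hline
y'_I&{-}{+}{+}{-}&{+}{-}{-}{+}&{+}{+}{-}{-}&{-}{-}{+}{+}&{-}{+}{-}{+}
\end{array}
\]
The first four patterns do not alternate. By the argument of the previous paragraph these four classes satisfy $\|b'-\theta\|<1/2$, so they lie in $B_{\theta'}$ by \eqref{eq:near}.

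By Lemma \ref{lem:koszul} it remains to show that $b$ or $b^*$ lies in $B_{\theta'}$. Lemma \ref{lem:circle} gives $\RR^I=L_I\oplus\RR y_I$ and $L\cong L_I$. So there is a unique $h\in\partial(\theta-\theta')+L$ with $h_I=\lambda y_I$ for some $\lambda\in\RR$, and $h$ depends linearly on $\theta-\theta'$. Writing $y^*=y+\partial(b^*-b)$ we have
\begin{align*}
y+h&\in\partial(b-\theta')+L,& (y+h)_I&=(1+\lambda)y_I,\\
y^*+h&\in\partial(b^*-\theta')+L,& (y^*+h)_I&=-(1-\lambda)y_I .
\end{align*}
For $\theta'$ close to $\theta$ we have $|\lambda|\le1$, and the entries of both vectors outside $I$ are less than $1/2$ in absolute value. Thus $b\in B_{\theta'}$ if $\lambda\le0$, and $b^*\in B_{\theta'}$ if $\lambda\ge0$.
\end{step}

\begin{step}
\emph{Conclusion.}
By Steps \ref{step:omega} and \ref{step:local} the category $\Dscr_\theta$ is the same for all $\theta\in\Omega$. Since $\Omega$ is dense, every class lies in $B_\theta$ for some $\theta\in\Omega$. So this category contains every $\Oscr(b)$ and equals $\Dscr$. For arbitrary $\theta$, apply \eqref{eq:near} with $\theta'\in\Omega$.\qedhere
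\end{step}
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:broomhead}]
By the assumption on $\theta$, any $b,b'\in B_\theta$ satisfy $\|b-b'\|<1$. Lemma \ref{lem:small} and Proposition \ref{prop:gen} therefore give conditions (a) and (b) of Proposition \ref{prop:criterion}, and Theorem \ref{thm:main} follows. The assumption excludes only countably many sets $\{\theta\mid\|b-\theta\|=1/2\}$, each of measure zero. So a suitable $\theta$ exists, which proves Theorem \ref{thm:broomhead}.
\end{proof}

\section{Example}

Let $g_i\in\Cl(R)\otimes\RR$ correspond under \eqref{eq:iso} to the $i$-th basis vector. These vectors are determined by $g_i-g_{i+1}=\deg x_i$ and $\sum_i|e_i|g_i=0$. The ball of radius $1/2$ around the origin is the zonotope $\sum_i[-\frac12,\frac12]\,g_i$.

Consider the pentagon of \cite[\S9]{SV2}, with corners $(0,0)$, $(4,0)$, $(4,1)$, $(3,2)$, $(1,3)$. Here $\Cl(R)=\ZZ^2$, and the variables have degrees $(-1,0)$, $(3,-1)$, $(-2,3)$, $(-2,-3)$, $(2,1)$. One finds $g_1\approx(-0.548,-0.035)$. The ball with centre $(0,\frac12)$ is shown in Figure \ref{fig}, and it gives
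\[
B_\theta=\bigl(\{-2,\dots,2\}\times\{0,1\}\bigr)\cup\bigl(\{-1,0,1\}\times\{-1,2\}\bigr).
\]
As expected, the number of summands is $16$, twice the area of $P$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.6]
\draw[lightgray] (-4,-2) grid (4,3);
\draw[thick,shift={(0,0.5)}] (-0.226,2.017)--(0.226,1.983)--(2.774,1.017)--(2.226,-1.017)--(0.774,-1.983)--(0.226,-2.017)--(-0.226,-1.983)--(-2.774,-1.017)--(-2.226,1.017)--(-0.774,1.983)--cycle;
\foreach \x in {-2,...,2} \foreach \y in {0,1} \fill (\x,\y) circle (0.11);
\foreach \x in {-1,0,1} \foreach \y in {-1,2} \fill (\x,\y) circle (0.11);
\end{tikzpicture}
\caption{A ball of diameter one and the classes in it.}
\label{fig}
\end{figure}

\appendix

\section{Triangulations with extra vertices}\label{app}

Let $\Delta$ now be any triangulation of $P$ whose vertex set $V$ consists of lattice points. Replacing $\ZZ^n$ by $\ZZ^V$ in \S\ref{sec:prel} we obtain the stack $\Xscr_\Delta$ and line bundles $\Oscr(f)$, $f\in\ZZ^V$. They generate $D^b(\coh\Xscr_\Delta)$, and \eqref{eq:cech}, \eqref{eq:stack} remain valid. Among these stacks are all toric crepant resolutions of $\Spec R$, projective or not, and all the stacky resolutions used in \cite[\S\S7,8]{SV2}.

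\begin{theorem}\label{thm:app}
Every toric NCCR $\Lambda=\End_R(\bigoplus_{b\in B}\M_b)$ is the endomorphism ring of a split tilting bundle on $\Xscr_\Delta$.
\end{theorem}

We need to extend each $b\in\ZZ^n$ from the corners to $V$. The following rule takes the place of the ``convex induction'' of \cite{SV2}. Call $f:V\to\ZZ$ \emph{locally convex} if $f(v)\le\sum_w t_wf(w)$ whenever $v=\sum_w t_ww$ is a convex combination of neighbours of $v$ in $\Delta$. Such combinations exist exactly when $v$ is not a corner. If $v$ lies on a side of $P$, they involve only vertices on that side.

A locally convex function attains its maximum at a corner, as one sees by taking an extreme point of the set where the maximum is attained. The maximum of two locally convex functions is locally convex, and so is the extension of $b$ by the constant $\min_i b_i$. Hence $b$ has a largest locally convex extension, which we denote by $\tilde b$. Clearly $\widetilde{b+m}=\tilde b+m$ for $m\in M$.

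\begin{lemma}\label{lem:path}
Let $b,b'\in\ZZ^n$ and $c=\tilde b-\tilde b'$. Let $F$ be $P$ or a side of $P$. Every vertex in $F$ with $c<0$ is joined to a corner by an edge path in $F$ on whose vertices $c<0$. The same holds with $c\ge0$ in place of $c<0$.
\end{lemma}

\begin{proof}
Suppose that a connected component $Z$ of $\{v\in V\cap F\mid c(v)<0\}$ contains no corner. Let $f$ equal $\tilde b'$ on $Z$ and $\tilde b$ elsewhere. Since $f\ge\tilde b$, the convexity inequalities hold at the vertices outside $Z$. They also hold at $v\in Z$, because $f(w)\ge\tilde b'(w)$ for every neighbour $w\in F$ of $v$. This contradicts the maximality of $\tilde b$. For the last claim, replace $(b,b')$ by $(b',b+(1,\dots,1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}]
Put $\Tscr=\bigoplus_{b\in B}\Oscr(\tilde b)$. Let $c\in\tilde b-\tilde b'+M$ with $b,b'\in B$, and let $K=\Delta_{c<0}$. The corners in $K$ form an arc by the first part of Lemma \ref{lem:good}. If this arc is empty, then $K$ is empty by Lemma \ref{lem:path}. So $c\ge0$ can be tested at the corners, and $\End(\Tscr)=\Lambda$.

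Suppose that the arc is not empty. By Lemma \ref{lem:path}, a side of $P$ with both ends in $K$ lies in $K$, and every component of $K$ contains a corner. Hence $K$ is connected. By the same lemma, a simple closed edge path in $K$ encloses no vertex with $c\ge0$, so it bounds a disc in $K$. Thus $K$ is acyclic, and $\Ext^{>0}(\Tscr,\Tscr)=0$.

For generation we use the Calabi-Yau argument of \cite{BKR}, as is done in \cite{SV2}. For $E\in D^b(\coh\Xscr_\Delta)$ we have
\begin{equation}\label{eq:duality}
\RHom(E,\Tscr)\cong\RHom_R(\RHom(\Tscr,E),R).
\end{equation}
Indeed, push-forward to the coarse toric variety $X$ commutes with the derived dual. This can be checked on line bundles over the chart of a triangle, where it holds because all the modules $\M_b$ of a triangle are Cohen-Macaulay over a Gorenstein ring. Then \eqref{eq:duality} is Grothendieck duality for the proper map $X\to\Spec R$ between Gorenstein threefolds with trivial dualizing sheaves.

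Let $\Lscr=\Oscr(f)$. Since $\Lambda$ has finite global dimension, $\Lscr'=\RHom(\Tscr,\Lscr)\otimes^{\mathbf L}_\Lambda\Tscr$ lies in the thick subcategory generated by $\Tscr$. The cone $E$ of $\Lscr'\to\Lscr$ satisfies $\RHom(\Tscr,E)=0$. By \eqref{eq:duality} we get $\RHom(E,\Lscr')=0$, and so $\Lscr\cong\Lscr'\oplus E$. Every $\Oscr(f')$ has nonzero sections, because $(1,\dots,1)\in M$. Hence $\Hom(\Tscr,\Lscr)\neq0$ and $\Lscr'\neq0$. As $\Lscr$ is indecomposable, $\Lscr\cong\Lscr'$. So $\Tscr$ generates.
\end{proof}

\end{document}
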